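\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the finite predictor asymptotics\\
for fractional Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chigansky and Kleptsyna found the exact asymptotics of the partial
correlations and of the relative prediction error for ARMA-type processes
driven by fractional Gaussian noise. This paper derives their theorem from one
integration by parts and the Riemann--Lebesgue lemma. A short additional
argument recovers their $O(n^{-2})$ remainders. The proof uses no analytic
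continuation, and it gives the leading terms whenever the spectral density is
$|1-e^{i\lambda}|^{-2d}$ times a positive Lipschitz function.
\end{abstract}

\section{Introduction}

\subsection{Prediction}

Let $X=(X_n)_{n\in\mathbb Z}$ be a real, weakly stationary sequence with zero
mean and spectral density $f$, so that
\[
\gamma(k):=\mathsf E X_0X_k=\int_{-\pi}^{\pi}e^{ik\lambda}f(\lambda)\,d\lambda .
\]
We assume throughout that $\log f$ is integrable. Write $P_{[1,n-1]}$ for the
orthogonal projection onto the span of $X_1,\dots,X_{n-1}$, with $P_{[1,0]}=0$.
For $n\ge1$, the prediction error and the partial correlation are
\[
\sigma^2(n):=\mathsf E\big(X_n-P_{[1,n-1]}X_n\big)^2,\qquad
\alpha(n):=\mathsf{Corr}\big(X_0-P_{[1,n-1]}X_0,\;X_n-P_{[1,n-1]}X_n\big).
\]
By the Szeg\H{o}--Kolmogorov theorem \cite[\S5.8]{BD}, $\sigma^2(n)$ decreases to
\begin{equation}\label{SK}
\sigma^2=2\pi\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\log f(\lambda)\,d\lambda\Big)>0 .
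\end{equation}
The question is how fast $\alpha(n)$ and the relative prediction error
$\delta(n):=\sigma^2(n)-\sigma^2$ tend to zero.

\subsection{Prior related results}

The standard long memory models have spectral densities of the form
\begin{equation}\label{fV}
f(\lambda)=|1-e^{i\lambda}|^{-2d}\,e^{V(\lambda)},\qquad d<\tfrac12,
\end{equation}
where $V$ is real, even, continuous and $2\pi$-periodic. For constant $V$ and
$|d|<\frac12$, Hosking \cite{Hos} obtained the exact value $\alpha(n)=d/(n-d)$.
Its leading term is unaffected by a rational factor, as Inoue proved following
earlier work in \cite{In02,IK}.

\begin{thm}[{\cite[Theorem 2.5]{In08}}]\label{thm:Inoue}
Let $0<|d|<\frac12$ and
$e^{V(\lambda)}=\frac1{2\pi}|\theta(e^{i\lambda})/\phi(e^{i\lambda})|^2$, where
$\theta$ and $\phi$ are coprime real polynomials without zeros in the closed
unit disk. Then $n\alpha(n)\to d$.
\end{thm}

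The proof expands $\alpha(n)$ in an infinite series produced by alternating
projections; see also \cite{BIK}. Rambour and Seghier use related series of
Hankel operators to invert Toeplitz matrices with such symbols, see \cite{Ram}
and the references there. In the theory of orthogonal polynomials, \eqref{fV}
is a Fisher--Hartwig weight and the $\alpha(n)$ are its Verblunsky
coefficients. For analytic $V$, their asymptotics are available through
Riemann--Hilbert analysis \cite{MMS,DIK}.

Fractional Gaussian noise (fGn) with Hurst exponent $d+\frac12\in(0,1)$ has the
spectral density
\begin{equation}\label{f0}
f_0(\lambda)=c(d)\,|1-e^{i\lambda}|^2\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-2d-2},
\qquad c(d)=\frac{\Gamma(2d+2)\cos(\pi d)}{2\pi}.
\end{equation}
For $d\ne0$ the corresponding $V$ is not analytic, and for $d<0$ its second
derivative is unbounded. This case was settled by Chigansky and Kleptsyna
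\cite{CK}. They continue $f_0$ to the cut plane by means of polylogarithms,
locate the zeros of the continuation, and turn the predictor equations into a
Hilbert boundary value problem. This leads to a coupled system of integral and
algebraic equations, which they solve asymptotically. Cai \cite{Cai} later
studied the second order term of $\alpha(n)$ for the pure fGn and showed that
it is smaller than in Hosking's formula.

\subsection{This paper}

Our purpose is to give a short proof of the following result.

\begin{thm}[{\cite[Theorem 1.4 and Corollary 2.4]{CK}}]\label{main}
Let $0<|d|<\frac12$ and
\begin{equation}\label{arma}
f(\lambda)=\bigg|\frac{\theta(e^{i\lambda})}{\phi(e^{i\lambda})}\bigg|^2f_0(\lambda),
\end{equation}
where $\theta$ and $\phi$ are real polynomials with $\theta(0)=\phi(0)=1$.
Suppose that $\phi$ does not vanish in the closed unit disk and that none of
the zeros $z_1,\dots,z_q$ of $\theta$, listed with multiplicity, lies on the
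unit circle. Then
\begin{equation}\label{rates}
\alpha(n)=\frac dn+O(n^{-2}),\qquad
\delta(n)=\sigma^2\frac{d^2}{n}+O(n^{-2}),\qquad n\to\infty,
\end{equation}
and
\begin{equation}\label{const}
\sigma^2=\sigma_0^2\prod_{j:\,|z_j|<1}z_j^{-2},
\end{equation}
where $\sigma_0^2$ is the value of \eqref{SK} for the density $f_0$.
\end{thm}

The idea is that Hosking's formula holds for every Lipschitz $V$ up to an
explicit correction. The correction is the $n$-th Fourier coefficient of the
$n$-th member of a sequence that converges in $L^1$, and so it tends to zero.
The sign of $d$ and the position and multiplicity of the zeros play no part in
this argument. Nor does the coprimality of $\theta$ and $\phi$, which is
assumed in \cite{CK}.

\begin{rem}
No result of \cite{CK} is used. Besides \eqref{SK}, we need only the
Riemann--Lebesgue lemma, Jensen's formula and, for the remainders, the
Hausdorff--Young inequality. The general statement, Corollary \ref{cor} below,
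also contains Theorem \ref{thm:Inoue}.
\end{rem}

\begin{rem}
The tools have a long history. Obtaining relations for recurrence coefficients
by integrating against the derivative of the weight is known as Freud's method
\cite{Fr}. On the unit circle it appears in \cite{PS} and \cite{IW}, among
others. The closest computation to ours is that of Ismail and Witte
\cite[\S\S2--3]{IW}, who integrate by parts the product of an orthogonal
polynomial, its conjugated reciprocal and a differentiable weight. The sum and
difference of a polynomial and its reciprocal, used in Section \ref{sec:id},
go back to Szeg\H{o} \cite[\S11.5]{Sz} and underlie the split Levinson
algorithm \cite{DG}. The smoothing in Section \ref{sec:rate} is Jackson's.
What is added here is the observation that the singular part of the integral
can be evaluated exactly, while the rest is controlled by mean square
convergence of the predictors.
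\end{rem}

A second singularity at $\lambda=\pi$ can be included with little extra work.

\begin{example}\label{ex}
Multiply the density \eqref{arma} by $|1+e^{i\lambda}|^{-2b}$ with $b<\frac12$.
Then
\begin{equation}\label{two}
\alpha(n)=\frac{d+(-1)^nb}{n}+O(n^{-2}),\qquad
\delta(n)=\sigma^2\frac{d^2+b^2}{n}+O(n^{-2}).
\end{equation}
The case $b=-1$, $\theta=1$, $d<0$ is \cite[Example 1]{CK}.
\end{example}

\subsection{Frequent notations}

\begin{itemize}
\item We set $z=e^{i\lambda}$ and regard polynomials in $z$ as $2\pi$-periodic
functions of $\lambda$. A prime always means $d/d\lambda$.
\item Integrals without limits are over one period, with respect to $d\lambda$.
\item $\langle u,v\rangle=\int u\bar vf$ and $\|u\|=\langle u,u\rangle^{1/2}$
refer to the complex space $L^2(f)$, whereas $\|u\|_p$ is the unweighted $L^p$
norm over one period.
\item The Fourier coefficients of $h$ are
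$\widehat h(k)=\frac1{2\pi}\int z^{-k}h$.
\end{itemize}

Section \ref{sec:main} deduces Theorem \ref{main} from two theorems and a lemma
on the smoothness of $V$. The lemma is in Section \ref{sec:V}, and the two
theorems are proved in Sections \ref{sec:id} and \ref{sec:est}. The appendices,
on which the main proof does not depend, treat Example \ref{ex} and compute the
coefficient of $n^{-2}$ in $\alpha(n)$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

There are two steps. We first express $\alpha(n)$ through an oscillatory
integral, and then show that this integral is small.

\subsection{The prediction residuals}

Identify $X_k$ with $z^k\in L^2(f)$ and put
$M_n:=\operatorname{span}\{z,\dots,z^{n-1}\}$, with $M_1=\{0\}$. The backward
residual $X_0-P_{[1,n-1]}X_0$ becomes the polynomial $A_n$ determined by
\[
A_n\in1+M_n,\qquad A_n\perp M_n .
\]
Its coefficients are real because $\gamma$ is real. The antilinear isometry
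$u\mapsto z^n\bar u$ maps $M_n$ onto itself, so the forward residual is
$B_n:=z^n\overline{A_n}\in z^n+M_n$, and $B_n\perp M_n$. Thus
\begin{equation}\label{gram}
\|A_n\|^2=\|B_n\|^2=\sigma^2(n),\qquad
\langle A_n,B_n\rangle=\alpha(n)\sigma^2(n).
\end{equation}
Since $M_{n+1}$ is the orthogonal sum of $M_n$ and $\mathbb CB_n$, we have the
Durbin--Levinson recursion $A_{n+1}=A_n-\alpha(n)B_n$. Hence
$\sigma^2(n+1)=\sigma^2(n)(1-\alpha(n)^2)$ and
\begin{equation}\label{tail}
\delta(n)=\sum_{j\ge n}\sigma^2(j)\alpha(j)^2 .
\end{equation}
For $m\le n$ the difference $A_m-A_n$ lies in $M_n$ and is therefore orthogonal
to $A_n$. It follows that
\begin{equation}\label{pyth}
\|A_m-A_n\|^2=|\delta(m)-\delta(n)|,\qquad m,n\ge1 .
\end{equation}
In particular, $A_n$ converges in $L^2(f)$ to a limit $A$, and
$\|A_n-A\|^2=\delta(n)$.

\subsection{An exact identity}

For a bounded measurable periodic function $h$, define
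\[
I_n(h):=\int h\,z^{-n}A_n^2\,f .
\]

\begin{thm}\label{thm:id}
Let $f$ have the form \eqref{fV} with $V$ Lipschitz. Then, for all $n\ge1$,
\begin{equation}\label{id}
(n-d)\,\alpha(n)=d+\frac{\Im I_n(V')}{\sigma^2(n)} .
\end{equation}
\end{thm}

\subsection{Asymptotic analysis}

The next theorem does not require $f$ to have the form \eqref{fV}.

\begin{thm}\label{thm:est}
Let $h$ be bounded, measurable and $2\pi$-periodic.
\begin{enumerate}
\item[\textup{(i)}] $I_n(h)\to0$ as $n\to\infty$.
\item[\textup{(ii)}] If $\alpha(n)=O(n^{-1})$ and $h$ is absolutely continuous
with $h'\in L^p$ for some $p>1$, then $I_n(h)=O(n^{-1})$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $f$ have the form \eqref{fV} with $V$ Lipschitz. Then
\[
n\alpha(n)\to d,\qquad n\delta(n)\to\sigma^2d^2 .
\]
If, moreover,
\begin{equation}\label{smooth}
V'\text{ is absolutely continuous on the circle and }V''\in L^p
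\text{ for some }p>1,
\end{equation}
then \eqref{rates} holds.
\end{cor}

\begin{proof}
As $\sigma^2(n)\ge\sigma^2>0$, the first limit follows from \eqref{id} and
Theorem \ref{thm:est}(i), and the second then follows from \eqref{tail}. In
particular $\alpha(n)=O(n^{-1})$. Under \eqref{smooth} we may therefore apply
Theorem \ref{thm:est}(ii) to get $(n-d)\alpha(n)=d+O(n^{-1})$, which is the
first formula in \eqref{rates}. Since $\sigma^2(j)=\sigma^2+O(j^{-1})$, the
$j$-th term in \eqref{tail} is $\sigma^2d^2j^{-2}+O(j^{-3})$, and summation
gives the second formula.
\end{proof}

Theorem \ref{main} is the combination of this corollary with
Lemma \ref{lem:V} below.

\section{The function $V$ and its properties}\label{sec:V}

\begin{lem}\label{lem:V}
The density in Theorem \ref{main} has the form \eqref{fV} with $V$ satisfying
\eqref{smooth}, and \eqref{const} holds.
\end{lem}

\begin{proof}
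Put $s:=2d+2>1$. The function $g:=|1-z|^{2d}f_0$ is even and periodic. With
$g(0):=c(d)$, formula \eqref{f0} gives
\[
g(\lambda)=c(d)\Big(\frac{\sin(\lambda/2)}{\lambda/2}\Big)^{s}
\Big(1+|\lambda|^{s}\sum_{k\ne0}|\lambda+2\pi k|^{-s}\Big),\qquad|\lambda|<2\pi .
\]
This expression is positive, and all its ingredients are smooth except
$|\lambda|^s$. The latter has an absolutely continuous derivative, and its
second derivative $s(s-1)|\lambda|^{2d}$ is locally in $L^p$ whenever $2dp>-1$.
Some $p>1$ qualifies, because $2d>-1$. As $|\theta/\phi|^2$ is smooth and
positive on the circle, $V=\log g+\log|\theta/\phi|^2$ satisfies
\eqref{smooth}.

By Jensen's formula, the mean of $\log|1-z/\zeta|^2$ over the circle is
$\log|\zeta|^{-2}$ if $0<|\zeta|<1$, and zero if $|\zeta|\ge1$. Factoring
$\theta$ and $\phi$ in \eqref{SK}, we get
$\sigma^2=\sigma_0^2\prod_{|z_j|<1}|z_j|^{-2}$. The moduli can be dropped,
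since the non-real zeros come in conjugate pairs.
\end{proof}

\section{Proof of Theorem \ref{thm:id}}\label{sec:id}

Fix $n$ and write $u\equiv v$ if $u-v\in M_n$. The polynomials
\[
S:=B_n+A_n\equiv z^n+1,\qquad D:=B_n-A_n\equiv z^n-1
\]
are orthogonal to $M_n$. Since $A_n$ has real coefficients, $D$ vanishes at
$z=1$. Hence $D\bar Sf=O(|1-z|^{1-2d})$ tends to zero at both ends of
$(0,2\pi)$. Inside this interval $f$ is locally Lipschitz, with
$f'=\big(V'-d\cot\frac\lambda2\big)f$ almost everywhere. Integrating
$(D\bar Sf)'$ we obtain
\begin{equation}\label{parts}
\int(D\bar S)'f\;-\;d\int\cot\tfrac\lambda2\;D\bar Sf\;+\;\int V'D\bar Sf=0,
\end{equation}
where each integrand is a bounded function times $f$. We evaluate the three
integrals in turn.

Differentiation maps $M_n$ into itself, so
$S'\equiv D'\equiv inz^n\equiv inB_n$. By \eqref{gram}, the first integral is
\[
\langle D',S\rangle+\langle D,S'\rangle
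=in\langle B_n,S\rangle-in\langle D,B_n\rangle=2in\,\alpha(n)\sigma^2(n).
\]

Next, $\cot\frac\lambda2=i\,\frac{z+1}{z-1}$. Because $D$ vanishes at $z=1$,
the function $\frac{z+1}{z-1}D$ is a polynomial of degree $n$. Its leading
coefficient and its constant term both equal $1$, that is,
$\frac{z+1}{z-1}D\equiv S$. The second integral is therefore
\[
i\|S\|^2=2i\big(1+\alpha(n)\big)\sigma^2(n).
\]

Finally, $|A_n|=|B_n|$ on the circle, so
$D\bar S=B_n\overline{A_n}-A_n\overline{B_n}=-2i\Im(z^{-n}A_n^2)$, and the third
integral is $-2i\Im I_n(V')$. Dividing \eqref{parts} by $2i\sigma^2(n)$ gives
\eqref{id}. \qed

\section{Proof of Theorem \ref{thm:est}}\label{sec:est}

\subsection{Proof of (i)}

By the Cauchy--Schwarz inequality,
\[
\Big|I_n(h)-\int z^{-n}\,hA^2f\Big|\le\|h\|_\infty\,\|A_n-A\|\,\|A_n+A\|\to0 .
\]
The function $hA^2f$ is integrable, so $\int z^{-n}hA^2f\to0$ by the
Riemann--Lebesgue lemma. \qed

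\medskip
At this point the leading terms in \eqref{rates}, which are the content of
\cite[Theorem 1.4]{CK}, are established. Part (ii) serves only to bound the
remainders.

\subsection{Proof of (ii)}\label{sec:rate}

We split $h$ into a trigonometric polynomial of degree at most $n/2$ and a
small rest. The following lemma has one estimate for each piece.

\begin{lem}
Let $m,n\ge1$, and put $\varepsilon=1$ if $m\ge n$ and $\varepsilon=-1$ if
$m<n$. Then
\begin{equation}\label{low}
\big|I_n(z^{n-m})-\varepsilon\,\alpha(m)\sigma^2(m)\big|\le|\delta(m)-\delta(n)| .
\end{equation}
For every bounded measurable $r$,
\begin{equation}\label{high}
|I_n(r)|\le\frac{\sigma^2}{\pi}\|r\|_1+2\delta(n)\|r\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Integrate $A_n^2=2A_nA_m-A_m^2+(A_n-A_m)^2$ against $z^{-m}f$:
\[
I_n(z^{n-m})=2\langle A_n,B_m\rangle-\langle A_m,B_m\rangle
+\int z^{-m}(A_n-A_m)^2f .
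\]
If $m<n$, then $B_m\in M_n$ and $\langle A_n,B_m\rangle=0$. If $m\ge n$, then
$A_n-A_m\in M_m$ and $\langle A_n,B_m\rangle=\langle A_m,B_m\rangle$. Now
\eqref{low} follows from \eqref{gram} and \eqref{pyth}.

The limit $A$ is orthogonal to the closed span of $z,z^2,\dots$, which contains
$z^kA$ for every $k\ge1$. Hence the real integrable function $|A|^2f$ has only
one nonzero Fourier coefficient, and $|A|^2f=\sigma^2/2\pi$ almost everywhere.
The inequality $|A_n|^2\le2|A|^2+2|A_n-A|^2$ then gives \eqref{high}.
\end{proof}

By hypothesis and \eqref{tail}, both $\alpha(n)$ and $\delta(n)$ are
$O(n^{-1})$. Taking $m=n-k\ge n/2$ in \eqref{low}, we get
\begin{equation}\label{unif}
\max_{|k|\le n/2}|I_n(z^k)|=O(n^{-1}).
\end{equation}
We may assume that $p\le2$. The Hausdorff--Young inequality, applied to $h'$,
states that the sequence $k\widehat h(k)$ belongs to $\ell^{p/(p-1)}$. Thus
$\sum_k|\widehat h(k)|<\infty$ by H\"older's inequality.

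Let $K$ be the probability density on $\mathbb R$ proportional to
$x^{-4}\sin^4(x/8)$. It is even and has a finite first moment. Its
characteristic function $\chi$ is a multiple of the fourfold convolution of the
indicator of $[-\frac18,\frac18]$, so it vanishes outside $[-\frac12,\frac12]$.
Define
\[
T_n(\lambda):=\int_{\mathbb R}h(\lambda-x/n)K(x)\,dx
=\sum_{|k|\le n/2}\chi(k/n)\,\widehat h(k)\,z^k,\qquad r_n:=h-T_n .
\]
Since $|\chi|\le1$, the bound \eqref{unif} gives $I_n(T_n)=O(n^{-1})$.
Furthermore, $\|r_n\|_\infty\le2\|h\|_\infty$, and the inequality
$\|h-h(\cdot-t)\|_1\le|t|\,\|h'\|_1$ gives
\[
\|r_n\|_1\le\frac{\|h'\|_1}{n}\int_{\mathbb R}|x|K(x)\,dx .
\]
By \eqref{high}, $I_n(r_n)=O(n^{-1})$ as well. Adding the two estimates
proves (ii). \qed

\appendix

\section{Calculations in Example \ref{ex}}

Let $V$ be as in Lemma \ref{lem:V}. The new factor adds $b\tan\frac\lambda2$ to
$f'/f$, where $\tan\frac\lambda2=-i\,\frac{z-1}{z+1}$. At $z=-1$ we have
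$B_n=(-1)^nA_n$. For even $n$, therefore, $D$ vanishes at $-1$ and
$\frac{z-1}{z+1}D\equiv S$. For odd $n$, $S$ vanishes at $-1$ and
$\frac{z-1}{z+1}S\equiv D$. In both cases $D\bar Sf\to0$ as $\lambda\to\pi$, so
no boundary term appears there. The integral
$\int\tan\frac\lambda2\,D\bar Sf$ equals $-i\|S\|^2$ in the first case and
$i\|D\|^2$ in the second. Hence the left side of \eqref{parts} gains the term
$-2ib\big(\alpha(n)+(-1)^n\big)\sigma^2(n)$, and \eqref{id} becomes
\[
(n-d-b)\,\alpha(n)=d+(-1)^nb+\frac{\Im I_n(V')}{\sigma^2(n)} .
\]
Part (i) of Theorem \ref{thm:est} shows that $\alpha(n)=O(n^{-1})$, and part
(ii) then yields the first formula in \eqref{two}. The second follows from
\eqref{tail}, because $\sigma^2(j)=\sigma^2+O(j^{-1})$ and
$\sum_{j\ge n}(-1)^jj^{-2}=O(n^{-2})$. \qed

\section{The second order term}

The estimates of Section \ref{sec:rate} also identify the next coefficient. For
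the pure fGn, the second order asymptotics are due to Cai \cite{Cai}.

\begin{cor}
Let $f$ have the form \eqref{fV} with $V$ satisfying \eqref{smooth}, and put
$\kappa:=\sum_{k\in\mathbb Z}|k|\widehat V(k)$. Then
\[
\alpha(n)=\frac dn+\frac{d(d-\kappa)}{n^2}+o(n^{-2}).
\]
\end{cor}

\begin{proof}
Take $h=V'$ in Section \ref{sec:rate}. Then $\widehat h(k)=ik\widehat V(k)$ with
$\widehat V(k)$ real, and the series for $\kappa$ converges absolutely. For
fixed $k\ne0$, Corollary \ref{cor} and \eqref{low} give
$nI_n(z^k)\to-\operatorname{sign}(k)\,d\sigma^2$. By \eqref{unif} and dominated
convergence, $nI_n(T_n)\to-id\sigma^2\kappa$.

Since $h$ is uniformly continuous, $\|r_n\|_\infty\to0$. Since $K$ is even,
\[
n\|r_n\|_1\le\int_{\mathbb R}\big\|n\big(h-h(\cdot-x/n)\big)-xh'\big\|_1K(x)\,dx .
\]
The norm under the integral is at most $2|x|\,\|h'\|_1$, and it tends to zero
for each $x$ by continuity of translation in $L^1$. So $n\|r_n\|_1\to0$, and
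$nI_n(r_n)\to0$ by \eqref{high}. Now \eqref{id} reads
$(n-d)\alpha(n)=d-d\kappa/n+o(n^{-1})$, which is the claim.
\end{proof}

\end{document}
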